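# The Transition to Systemwide Events in a Model of an Earthquake Fault

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically Nakanishi's version of the Burridge–Knopoff model in any dimension. Simulations show an abrupt change from periodic motion to systemwide earthquakes as the stiffness $\Delta$ grows. We prove that, in the limit of a small minimal force drop $\delta$, macroscopic slip becomes possible exactly at $\Delta_c=2/(1+\alpha)$, where $-\alpha$ is the slope of the relaxation function at threshold. Below $\Delta_c$ all slips are $O(\delta)$, for every initial state and system size. Above $\Delta_c+O(\sqrt\delta)$ an arbitrarily small perturbation of the periodic state can move a finite fraction of the fault. For $\alpha$ above an explicit bound, which is less than $2.18$ in two dimensions, the transition is abrupt: the response of the periodic state has an exponential tail, uniformly up to and including $\Delta_c$. For large $\alpha$ and almost the whole range $\Delta<\Delta_c$ we also prove that a random initial state becomes exactly periodic without ever producing a large event.

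## 1 Introduction

The spring-block model of Burridge and Knopoff [1] is a standard testing ground for ideas about the statistics of earthquakes. Nakanishi [2] replaced its equations of motion by a discrete rule in which the force on a slipping block is reset by a decreasing relaxation function. A constant relaxation function gives the OFC model [3].

Jonsson and Marinosson [4] simulated Nakanishi's model in one and two dimensions. They found that a soft system is periodic, with blocks moving one at a time, and that systemwide events appear at a sharply defined stiffness. Their data suggest a discontinuous transition. In two dimensions the large events start along diagonal ribbons and have a slip zone of dimension close to 2. Analytically, they derived a recursion for a front passing through blocks that are all at threshold. They also gave the approximate sufficient condition $\Delta\ge(\sqrt{1+4\alpha}-1)/\alpha$ for an event in a chain to reach a third block.

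Neutrally stable periodic states are familiar from the OFC model [5]. Convergence to periodic orbits has been proved for related models in which the transferred force does not depend on the overshoot [6]. Runaway events caused by weakening or overshoots in disordered models have been studied by scaling arguments, simulations and mean field theory [7, 8, 9]. We know of no proof or exact location of the transition in Nakanishi's model.

The aim of this paper is to supply both. The ratio $\Delta/\Delta_c$ is the slope, at small amplitude, of the recursion in [4]. We show that no rupture, whatever its geometry and however often its blocks slip, amplifies more efficiently than this, and that the amplification is attained in a disordered state. The proofs adapt four known ideas:

- the energy identity for successive over-relaxation [10];
- the percolation bound on lattice animals [11];
- comparison arguments for monotone recursions [12];
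- Peierls arguments for expanding coupled maps [13].

We first define the model and the observables and state the results. The four sections after that contain the proofs, and we end with a comparison with the simulations.

## 2 The model

The blocks occupy the torus $(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even. We write $j\sim i$ for nearest neighbours. The forces $f_i$ grow at unit rate until one of them reaches the threshold 1. A block with force $f\ge1$ slips, and its force is replaced by

$$\phi(f)=\frac{(2-\delta)^2}{\alpha(f-1)+2-\delta}-1 .$$

The block is displaced by $(1-\Delta)(f-\phi(f))$, and each neighbour gains the force $\frac{\Delta}{2d}(f-\phi(f))$. This is the model of [4], where $\delta$ is called $\delta\! f$. We assume $0<\delta\le1$, $0<\Delta<1$ and $\alpha>1$.

An earthquake takes no time and proceeds in generations, as in [4]. Generation 0 is the block that reached threshold, the *epicentre*. Generation $n+1$ consists of the blocks at or above threshold after generation $n$ has slipped. The torus is bipartite, so the order within a generation is immaterial. If several blocks reach threshold together, any order may be used.

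We measure force and time in units of $\delta$, and we call $h_i=(1-f_i)/\delta$ the *gap* of block $i$. Put

$$a=\frac{\Delta}{2d},\qquad \beta=1+\alpha,\qquad T=1-\Delta,\qquad \Delta_c=\frac2\beta,\qquad \kappa=\frac{\Delta}{\Delta_c}.$$

Between earthquakes all gaps decrease at unit rate. A block with *overshoot* $e=-h_i\ge0$ makes a slip of size

$$g(e)=1+e+\frac{\alpha e}{1+\mu e},\qquad \mu=\frac{\alpha\delta}{2-\delta}.$$

This adds $g(e)$ to its own gap and subtracts $ag(e)$ from each neighbouring gap. The function $g$ is increasing, and

$$\max(1,\;1+\beta e-\alpha^2\delta e^2)\le g(e)\le1+\beta e. \tag{1}$$

Earthquakes terminate, because a slip leaves a gap below $2/\delta$ and increases $\sum_i h_i$ by at least $T$.

## 3 Observables

Let $W_i$ be the sum of the slips of block $i$ in one earthquake. The corresponding displacement is $T\delta W_i$. The *slip zone* $S=\{i:W_i>0\}$ contains $N$ blocks, and $W_i\ge1$ on $S$. Following [4], its Hausdorff dimension is $\ln N/\ln D$, where $D$ is the diagonal of the smallest box containing it.

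Let us describe the periodic states. Choose phases $t_i\in[0,T)$, distinct for neighbours, and set

$$h_i=t_i+a\,\#\{j\sim i:\ t_j<t_i\}. \tag{2}$$

Block $i$ then reaches threshold at time $t_i$, and no transfer brings it there earlier. During the next interval of length $T$ it receives $2da=\Delta$ from its neighbours, so it slips alone at the times $t_i+nT$. All gaps are at most 1. The map from phases to gaps is injective and piecewise a translation. Independent uniform phases therefore give the normalized Lebesgue measure on these states, which is invariant in time. We call this the *random periodic state*.

Such states exist for all $\Delta$ and $\alpha$, so the question is how they respond to a perturbation. Fix $\varepsilon>0$. Run the random periodic state until block $i$ reaches threshold, and let this one slip have size $1+\varepsilon$ instead of 1. All later slips obey the usual rule. We denote by $N_i$ the number of blocks in the resulting earthquake.

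We also consider the unperturbed dynamics from a *random start*, in which the gaps are independent and uniform on $(0,1)$. This is the range $1-\delta<f_i<1$ used in the stability argument of [4].

## 4 Results

The first result holds for every initial state with forces at or below threshold, and at all times.

**Theorem 1.** *If $\Delta<\Delta_c$, then in every earthquake and for every block*

$$W_i\le K:=\Big(\frac{2}{1-\kappa}\Big)^{1+d/2}.$$

Once every block has slipped, all forces thus stay in $[1-K\delta,1]$ between earthquakes. The displacement of a block relative to the driving plate is minus a weighted average of the forces. Hence the spatial and temporal correlation functions of [4] are at most $(K\delta)^2/4$ in modulus.

The second result concerns the number of blocks. Define

$$\alpha_d=1+\frac{(1+1/d)^{2d+1}}{16\ln(1+1/d)},\qquad\text{so that}\quad \alpha_1<1.73,\quad \alpha_2<2.18,\quad \alpha_3<2.63 .$$

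**Theorem 2.** *If $\alpha>\alpha_d$ and $\Delta\le\Delta_c$, then for all $\delta$, $L$, $\varepsilon$ and $n$*

$$\mathbb P(N_i=n)\le16(\alpha-1)\exp\big(16\varepsilon(1+\varepsilon)\big)\Big(\frac{\alpha_d-1}{\alpha-1}\Big)^n .$$

*In particular $\max_iN_i=O(\log L)$ with probability tending to 1 as $L\to\infty$.*

**Theorem 3.** *There is $c_0=c_0(\alpha,d)>0$ with the following property. Let $\Delta>\Delta_c$ and $\delta\le c_0(\Delta-\Delta_c)^2$. Call an earthquake systemwide if at least $cL^d$ blocks are each displaced by at least $c$, where $c=c(\alpha,\Delta,d)>0$ is a suitable constant.*

*(a) For every $\varepsilon>0$, with probability tending to 1 as $L\to\infty$, the random periodic state contains a block whose perturbation causes a systemwide earthquake.*

*(b) From a random start, the first earthquake is systemwide with probability at least $p$ for all large $L$, where $p=p(\alpha,\Delta,d)>0$.*

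The Hausdorff dimension of these events is $d-O(1/\ln L)$.

For $\alpha>\alpha_d$ and $\delta\to0$, Theorems 2 and 3 show that the largest response of the periodic state changes from $O(\log L)$ to order $L^d$ at $\Delta_c$. The bound in Theorem 2 does not depend on $\Delta$, so no power law develops as $\Delta$ increases to $\Delta_c$. In the main case of [4], $d=2$ and $\alpha=3$, we have $\Delta_c=1/2$, and the tail is at most a constant times $0.59^n$.

The last result follows the deterministic motion for all time.

**Theorem 4.** *There is $\chi=\chi(d)>0$ such that the following holds whenever $\Delta\le(1-2\alpha^{-\chi})\Delta_c$, for all $\delta$ and $L$. From a random start, with probability at least $1-2L^{-d}$, no earthquake ever involves more than $d\log_2L$ blocks, and the system is in a periodic state (2) after a time $O(K\log L)$.*

The hypothesis requires $\alpha$ to be large. Together with Theorem 3(b), it locates the transition of the unperturbed dynamics, for small $\delta$, at $\frac2\alpha(1+O(\alpha^{-\chi}))$. The sufficient condition of [4] is of order $\alpha^{-1/2}$.

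## 5 The maximal slip

Consider an earthquake with initial gaps $h_i\ge0$, and carry out its slips one at a time. A superscript $-$ denotes the slip accumulated just before the slip under consideration. Let $I_{ij}$ be the sum of $sW_j^-$ over the slips $s$ of block $i$. Every pair of slips, one of $i$ and one of $j$, contributes to exactly one of $I_{ij}$ and $I_{ji}$. Therefore

$$I_{ij}+I_{ji}=W_iW_j . \tag{3}$$

**Lemma 1.** *For every $\omega\ge\beta$ and every block,*

$$\frac{W_i^2-W_i}{\omega}+h_iW_i\le a\sum_{j\sim i}I_{ij}. \tag{4}$$

*If the first slip is perturbed to $1+\varepsilon$, the same holds with $\varepsilon(1+\varepsilon)/\omega$ added on the right for the epicentre.*

*Proof.* A slip $s$ of block $i$ has overshoot $e=a\sum_{j\sim i}W_j^--W_i^--h_i$, and $e\ge(s-1)/\omega$ by (1). Multiplying by $s$ gives

$$\frac{s^2}{\omega}+sW_i^--\frac s\omega+h_is\le a\sum_{j\sim i}sW_j^- .$$

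Since $\omega\ge2$, the first two terms add up to at least $[(W_i^-+s)^2-(W_i^-)^2]/\omega$. Summing over the slips of $i$ gives (4). The perturbed slip has $e=0$ and $s(s-1)=\varepsilon(1+\varepsilon)$, which gives the extra term. ∎

*Proof of Theorem 1.* Take any block as the origin, and let $|i|$ be the graph distance from it. Put $q=(1+\kappa)/2$ and $p_i=q^{2|i|}$. For neighbours we have $\max(p_i,p_j)\le\sqrt{p_ip_j}/q$.

Multiply (4), with $\omega=\beta$, by $\beta p_i$. Drop the gap term and sum over $i$. By (3),

$$\sum_ip_i(W_i^2-W_i)\le\frac{a\beta}{q}\sum_{\langle ij\rangle}\sqrt{p_ip_j}\,W_iW_j\le\frac\kappa q\sum_ip_iW_i^2 ,$$

where $\langle ij\rangle$ runs over the bonds and we used $da\beta=\kappa$. Now $1-\kappa/q\ge1-q$, and

$$\sum_ip_i\le\Big(\frac{1+q^2}{1-q^2}\Big)^d\le(1-q)^{-d}.$$

The Cauchy–Schwarz inequality gives $W_0\le(\sum_i p_iW_i^2)^{1/2}\le(1-q)^{-1-d/2}=K$. ∎

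## 6 The periodic state

*Proof of Theorem 2.* Let the perturbed block be 0, and measure the phases from the moment it reaches threshold. Then $t_0=0$, and the other phases are independent and uniform on $(0,T)$.

Apply Lemma 1 with $\omega=2/\Delta\ge\beta$, so that $1/\omega=da$. Summing over all blocks and using (3), we obtain

$$\frac a2\sum_{\langle ij\rangle}\big[(W_i-W_j)^2-W_i-W_j\big]+\sum_ih_iW_i\le\frac\Delta2\,\varepsilon(1+\varepsilon).$$

By (2), $\sum_i h_iW_i$ equals $\sum_i t_iW_i$ plus, for each bond, $a$ times the value of $W$ at the end with the larger phase. For each bond let $V$ be the value of $W$ at the end with the smaller phase minus its value at the other end. Then

$$\sum_it_iW_i+\frac a2\sum_{\langle ij\rangle}(V^2-V)\le\frac\Delta2\,\varepsilon(1+\varepsilon).$$

A bond with exactly one end in $S$ has $|V|\ge1$, so its contribution is nonnegative. A bond with both ends in $S$ has $V^2-V\ge-1/4$. If $B(S)$ is the number of bonds inside $S$, it follows that

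$$\sum_{i\in S}t_i\le\frac a8B(S)+\frac\Delta2\,\varepsilon(1+\varepsilon). \tag{5}$$

This is a condition on the initial phases alone.

Now put $q=d/(d+1)$ and $\theta=16d\beta\ln(1/q)$. Since $\kappa\le1$ and $d\ln(1/q)\le1$,

$$\frac{\theta a}8\le2\ln\frac1q,\qquad \frac{\theta\Delta}2\le16,\qquad \theta T\ge\Theta:=16d(\alpha-1)\ln\frac1q .$$

For $i\ne0$ we have $\mathbb E\exp(-\theta t_i)\le1/\Theta$. By Markov's inequality, a given set $S\ni0$ of $n$ blocks satisfies (5) with probability at most

$$\exp\big(16\varepsilon(1+\varepsilon)\big)\,q^{-2B(S)}\,\Theta^{1-n}.$$

To sum over connected sets $S$, consider site percolation with density $1-q$. The set $S$ has at most $2dn-2B(S)$ outer neighbours. It is therefore the cluster of the origin with probability at least $(1-q)^nq^{2dn-2B(S)}$. These events are disjoint, so

$$\sum_{S}q^{-2B(S)}\le\big((1-q)q^{2d}\big)^{-n}.$$

Finally, $\Theta(1-q)q^{2d}=(\alpha-1)/(\alpha_d-1)$ and $\Theta\le16(\alpha-1)$. This proves the stated bound, and a union bound over $i$ gives the last assertion. ∎

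## 7 Systemwide events

Put the epicentre at the origin. A block $x$ cannot slip before generation $|x|$. For $x$ in the orthant $\mathbb N^d$ with $|x|<L/2$, let $\sigma(x)$ be its slip in generation $|x|$, or zero if it does not slip then. Set $\sigma=0$ outside the orthant. Define

$$Pu(x)=\frac1d\sum_{k=1}^du(x-\hat k),$$

where the $\hat k$ are the unit vectors.

For $x\ne0$, the overshoot of $x$ at generation $|x|$ is exactly $\frac\Delta2P\sigma(x)-h_x$. The leading front thus obeys a closed monotone recursion, whatever happens behind it.

Let $\kappa>1$ and put

$$\lambda=\frac{1+\kappa}2,\qquad M=\frac{\kappa-1}{\alpha^2\delta}.$$

By (1), $g(e)\ge1+2\lambda e/\Delta$ for $0\le e\le\Delta M/2$. Also $2\lambda/\Delta<\beta$. Hence, for $m,h\ge0$,

$$\lambda\min(m,M)>\beta h\quad\Longrightarrow\quad \tfrac\Delta2m>h\ \text{ and }\ g\big(\tfrac\Delta2m-h\big)\ge1+\lambda\min(m,M)-\beta h . \tag{6}$$

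In both settings of Theorem 3 all gaps are at most 1, so for $x\neq0$

$$\sigma(x)\ge\lambda\min(P\sigma(x),M)-\beta . \tag{7}$$

We follow the front on patches around the diagonal. For $n$ divisible by $d$ and an integer $\ell\le n/d$, let

$$Q(n,\ell)=\{x\in\mathbb N^d:\ |x|=n,\ x_k\ge n/d-\ell\text{ for all }k\}.$$

This set has at least $\ell^{d-1}$ points.

Let $Y^{(r)}$ be a sum of $r$ independent vectors chosen uniformly among the $\hat k$. Let $\rho$ be the infimum, over positive multiples $r$ of $d$, of the probability that $Y^{(r)}_k<r/d$ for all $k\ge2$. Each of these probabilities is positive, and by the central limit theorem they have a positive limit. So $\rho=\rho(d)>0$.

From now on $r$ is the least multiple of $d$ with $\lambda^r\ge4/\rho$. Then $\lambda^r\le4\beta^d/\rho$.

**Lemma 2.** *Let $b\ge0$, $M'>0$ and $r\le\ell\le n/d$. Suppose $u\ge0$ satisfies $u\ge\lambda\min(Pu,M')-b$ in the orthant for $n<|x|\le n+r$. If $u\ge A$ on $Q(n,\ell)$, where*

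$$\frac{2b}{\rho(\lambda-1)}\le A\le M'\lambda^{-r},$$

*then $u\ge2A$ on $Q(n+r,\ell+1)$.*

*Proof.* Let $1_Q$ be the indicator of $Q(n,\ell)$. For $k\le r$ we have, on the level $\sum_jx_j=n+k$,

$$u\ge\lambda^kA\,P^k1_Q-b\,\frac{\lambda^k-1}{\lambda-1}.$$

This follows by induction, since the right side never exceeds $M'$ and is nonpositive outside the orthant.

Let $x\in Q(n+r,\ell+1)$. Some coordinate of $x$ is at least $(n+r)/d$, and by symmetry we may take it to be the first. If $Y^{(r)}_k\le r/d-1$ for all $k\ge2$, then $x-Y^{(r)}\in Q(n,\ell)$. For the first coordinate this uses $\ell\ge r$. Hence $P^r1_Q(x)\ge\rho$, and

$$u(x)\ge\lambda^r\Big(\rho A-\frac b{\lambda-1}\Big)\ge\frac{\lambda^r\rho A}2\ge2A .\qquad∎$$

*Proof of Theorem 3.* Put $A_0=2\beta/(\rho(\lambda-1))$ and $M_0=\lambda^rA_0$. Neither depends on $\delta$. We have $M_0\le M$ provided

$$\delta\le\frac{\rho^2(\kappa-1)^2}{16\alpha^2\beta^{d+1}},$$

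and this defines $c_0$.

We first show that a local condition on the gaps brings the front up to the amplitude $A_0$. For $\eta\ge0$ define $u_\eta$ to be zero outside the orthant, with $u_\eta(0)=\varepsilon$ and

$$u_\eta=\lambda\min(Pu_\eta,M_0)-\beta\eta$$

elsewhere. The function $u_0$ is positive on the orthant. Apply Lemma 2 repeatedly with $b=0$ and $M'=M_0$, starting from $Q(dr,r)$. This gives $n_0$ and $\ell_0\ge r$ such that $u_0\ge2A_0$ on $Q(n_0,\ell_0)$. By continuity we can fix $\eta\in(0,T)$ such that $u_\eta>0$ in the orthant for $|x|\le n_0$, and $u_\eta\ge A_0$ on $Q(n_0,\ell_0)$.

Let $\nu(x)$ be the number of nonzero coordinates of $x$. Call the epicentre a *seed* if

$$h_x\le a\nu(x)+\eta\qquad\text{for }x\in\mathbb N^d,\ 1\le|x|\le n_0 .$$

For a seed, $\sigma\ge1+u_\eta$ in this region. This holds at the origin. If it holds on the level before $x$, the overshoot at $x$ is at least

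$$a\nu(x)+\tfrac\Delta2Pu_\eta(x)-h_x\ge\tfrac\Delta2Pu_\eta(x)-\eta ,$$

and (6) completes the induction.

Thus $\sigma\ge A_0$ on $Q(n_0,\ell_0)$. By (7) we may now apply Lemma 2 to $\sigma$, with $b=\beta$ and $M'=M$. The lower bound doubles at each step until it reaches $M\lambda^{-r}$, and it then stays at least this large. Hence, for some $j_0$ independent of $L$,

$$\sigma\ge M\lambda^{-r}\quad\text{on }Q(n_0+jr,\ell_0+j)\quad\text{whenever } j\ge j_0,\ n_0+jr<L/2 .$$

For large $L$ these patches contain at least $cL^d$ blocks, with $c$ depending only on $r$ and $d$. Each is displaced by at least $T\delta M\lambda^{-r}=T(\kappa-1)\alpha^{-2}\lambda^{-r}$. So a seed causes a systemwide earthquake.

For (a), measure the phases from that of a given block. Suppose that within distance $n_0+1$ they are all less than $\eta$ and increase with the distance. By (2) the block is then a seed. This event has a positive probability independent of $L$, and the events for disjoint balls are independent. This proves (a).

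For (b), take $\varepsilon=1/2$ in the construction. When the first block reaches threshold, the other gaps are independent and uniform on an interval $(0,H)$ with $H\le1$. With probability bounded below, all of them within distance $n_0$ are at most $a/2$. The unperturbed slip then has the same effect on all other blocks as a slip of size $3/2$ would have if the gaps of its neighbours were larger by $a/2$. With those larger gaps the epicentre is a seed, which proves (b). ∎

## 8 The soft system

We now prove Theorem 4. Throughout this section $C$ denotes constants depending only on $d$. The hypothesis gives $2<K\le\alpha^{\chi(1+d/2)}$. By taking $\chi$ small we may therefore assume that $\alpha$ exceeds any prescribed power $K^C$. In particular $\Delta K<1/4$.

Call the slip of an epicentre *free* and every other slip *forced*. A free slip has size 1. Theorem 1 has the following consequences.

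- A block receives at most $\Delta K$ in one earthquake. So overshoots lie in $[0,\Delta K]$, and no block slips twice in the same earthquake.
- Gaps never exceed $K$, so no block waits longer than $K$ for its next slip.
- Consecutive slips of a block are at least $1/2$ apart. At the first violation each neighbour would have slipped at most twice since the block's previous slip, which gives $1\le1/2+2\Delta K$, a contradiction.
- For all overshoots that occur, $\mu e\le2K$. Hence $g'(e)-1=\alpha/(1+\mu e)^2\ge\Lambda:=\alpha/(9K^2)$.

Let $n_i$ be the number of slips of block $i$ so far, let $X_i$ be their total size, and put $w_i=X_i-n_i$. With $(\mathcal Lu)_i=u_i-a\sum_{j\sim i}u_j$ we have

$$h=h(0)-t+\mathcal LX=z-t+\mathcal Ln,\qquad z:=h(0)+\mathcal Lw .$$

The vector $z$ changes only in forced slips. Consider an earthquake with epicentre $o$, and let a star denote values at its start. Its time is $t=z_o^*+(\mathcal Ln^*)_o$. A forced slip at $i$ therefore has

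$$e=z_o^*-z_i+b,\qquad b=(\mathcal Ln^*)_o-(\mathcal Ln)_i\in\mathbb Z+a\mathbb Z . \tag{8}$$

It adds $g(e)-1$ to $z_i$ and subtracts $a(g(e)-1)$ from each neighbouring $z_j$.

**Lemma 3.** *Fix the epicentre, an ordered list of $k$ forced slips, and their offsets $b$. On the set where all overshoots lie in $[0,\Delta K]$, the resulting map of $z$ is injective, and its Jacobian has modulus at least $\Lambda^k$. The same holds if we keep only the coordinates in a set containing the slip zone.*

*Proof.* Let $\mathbf 1$ be the vector of ones, and put $y=dz-dz_o^*\,\mathbf 1$. A forced slip at $i$ acts linearly on $y$:

$$y_i\mapsto-(g'-1)y_i,\qquad y_j\mapsto y_j+ag'y_i\quad(j\sim i).$$

Let $E$ be the product of these $k$ maps. Then $|\det E|\ge\Lambda^k$. The derivative of the earthquake map is

$$dz\mapsto E(dz-dz_o\mathbf 1)+dz_o\mathbf 1=E\big(dz+dz_o(E^{-1}\mathbf 1-\mathbf 1)\big),$$

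and its determinant is $(E^{-1}\mathbf 1)_o\det E$.

The inverse of the step at $i$ changes $y_i$ and adds a positive multiple of $y_i$ to the neighbouring entries. Apply the inverse steps to $\mathbf 1$ in turn. Each block is treated at most once, so by induction the entries not yet treated remain at least 1. The epicentre is never treated, whence $(E^{-1}\mathbf 1)_o\ge1$.

The difference of two points evolves by the same linear formulas, with each $g'$ replaced by a difference quotient larger than 1. This proves injectivity. ∎

There are countably many maps of this kind. By induction, the law of $z$ after any number of earthquakes is absolutely continuous. So, almost surely, two blocks never reach threshold together by driving, and we assume this from now on.

Next we show that forced slips do not arise spontaneously. The distance between two space-time points is the larger of their graph distance and their time difference. Put $R=2K+2d+2$.

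**Lemma 4.** *Every forced slip is the start of a finite chain of forced slips, with consecutive distances at most $3R$, that ends at a time at most $3R$.*

*Proof.* Call $(i,t)$ a *defect* if $i$ makes a forced slip at time $t$, or if $i$ slips at exactly one of the times $t$ and $t-T$. We prove two claims.

*(i) For a defect $(i,t)$ with $t>2K$, there is a defect at $i$ or a neighbour, either at a time in $[t-2K,t)$ or at a slip of an earlier generation of the same earthquake.*

Suppose there is no defect of the first kind. Let $u\ge t-T-K$ be the time of the last slip of $i$ before $t-T$. The slips of $i$ and its neighbours in $[u+T,t)$ are translates by $T$ of those in $[u,t-T)$, and all of them are free. So $i$ has the same gap just before $t$ as just before $t-T$.

If this gap were zero, $i$ would slip freely at both times, and $(i,t)$ would not be a defect. So the gap is positive. Then $i$ does not slip at $t-T$, and it makes a forced slip at $t$.

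Some neighbour $j$ slipped in the preceding generation. If $(j,t)$ is not a defect, then $j$ is the epicentre and it also slipped at $t-T$. It would then have forced $i$ at $t-T$, a contradiction.

*(ii) Within distance $R$ of a defect $(i,t)$ with $t>R$ there is a forced slip.*

Suppose not. A *waiting interval* is an open interval between consecutive slips of a block. In the region considered, neighbours never slip simultaneously. A waiting interval there has length $1-ac$, where $c\le4d$ counts the slips of neighbours during it.

Take a waiting interval of $i$ whose closure meets $[t-T,t]$. If $c<2d$, some neighbour does not slip during it. That neighbour has a strictly larger waiting interval containing it, and hence a smaller $c$. Repeating this at most $2d$ times gives $c<0$, which is absurd. If $c>2d$, some neighbour slips twice, and so has a strictly smaller waiting interval with a larger $c$. Repeating this at most $2d$ times gives $c>4d$, which is also absurd. All blocks and times used lie within distance $R$ of $(i,t)$.

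Thus $c=2d$, and all these intervals have length $T$. So $(i,t)$ is not a defect, which proves (ii).

Starting from a forced slip, apply (i) until the time is at most $R$. This terminates, since a bounded time interval contains finitely many defects. By (ii), each defect of the chain with time larger than $R$ can be replaced by a forced slip within distance $R$. We keep the initial slip and discard the defects at earlier times than these. ∎

Call an earthquake *compound* if $N\ge2$. Let $\Gamma$ be the set of all slips in a finite family of compound earthquakes. We say that $\Gamma$ is *closed* if, along with any slip, it contains every earlier forced slip of the same block or of a neighbour. The *cell* of a slip of $i$ at time $t$ is $(i,\lfloor2t\rfloor)$. A cell contains at most one slip.

**Lemma 5.** *The probability that some closed $\Gamma$ occupies exactly a given set of $m$ cells is at most $(K^C\alpha^{-1/2})^m$.*

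*Proof.* The *type* of $\Gamma$ consists of the following data.

1. Which slips are free. Also, for each pair of slips on neighbouring blocks with the same time index, their order and whether they belong to the same earthquake.
2. For each slip, at block $i$ say, the increase of $\lfloor w_i\rfloor$.
3. For each slip at $i$ and each $j\sim i$, the value of $\lfloor X_j\rfloor-\lfloor X_i\rfloor$ at the start of the earthquake.

The matrix $\mathcal L^{-1}$ is nonnegative, with row sums $1/T$. At the start of an earthquake we therefore have $|X_i-t/T|\le K/T\le2K$. So there are at most $K^{Cm}$ types.

The cells and item 1 determine the division of $\Gamma$ into earthquakes, their epicentres, and the order of any two slips on equal or neighbouring blocks. Since $\Gamma$ is closed, item 2 determines $\lfloor w_j\rfloor$ at the start of each earthquake, for $j$ in or next to its slip zone. Now $n_j=\lfloor X_j\rfloor-\lfloor w_j\rfloor$, and the slip zone is connected. So item 3 determines the differences of these $n_j$, and hence all the offsets $b$.

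Let $U$ be the set of blocks of $\Gamma$. For a given type, (8) is then a fixed recursion expressing all the overshoots in $\Gamma$ in terms of $h(0)|_U$. Let $w^\Gamma$ be the contribution of $\Gamma$ to $w$, and consider the map

$$h(0)|_U\mapsto\big(h(0)+\mathcal Lw^\Gamma\big)|_U .$$

On the initial states of the given type it is a composition of maps from Lemma 3. They may be taken in the order in which they occur in any one realization, since all such orders solve the same recursion. At least half of the slips in $\Gamma$ are forced. The map is therefore injective, with Jacobian at least $\Lambda^{m/2}$ in modulus.

The type confines each $w^\Gamma_j$ to an interval of length 1, so the image lies in a cube of side 3. The type thus has probability at most $3^m\Lambda^{-m/2}$. Summing over types proves the lemma. ∎

*Proof of Theorem 4.* Link two cells if their blocks are within distance $3R$ and their time indices differ by at most $6R+1$. This graph has degree at most $K^C$. By traversing a spanning tree one sees that at most $K^{Ck}$ connected sets of $k$ cells contain a given cell.

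We first show that there are almost surely only finitely many compound earthquakes. Suppose one occurs at time $\tau$. Let $\Gamma$ consist of all compound earthquakes up to and including it, and let $m$ be its number of slips. This set is closed.

Adjoin to the cells of $\Gamma$ all cells with time index $0$ or $\lfloor2\tau\rfloor$. The resulting set is connected. This follows from Lemma 4, on replacing any slip of a chain that is later than $\tau$ by the cell of its block with index $\lfloor 2\tau\rfloor$. So there are at most $K^{C(m+L^d)}$ possibilities for the cells of $\Gamma$. By Lemma 5, the probability that such a $\Gamma$ with $m$ slips exists is at most $K^{CL^d}(K^C\alpha^{-1/2})^m$. This is summable in $m$ when $\chi$ is small, and the Borel–Cantelli lemma gives the claim.

Now divide the slips of all compound earthquakes into *clusters*, joining two slips whenever their blocks are within distance $3R$, regardless of time. Each cluster is finite and closed, and it contains the chains of Lemma 4 that start in it. Take a cluster of $m$ slips. Its cells, together with the cells of index 0 of its blocks, form a connected set of at most $2m$ cells.

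By Lemma 5, a given block therefore belongs to a cluster of $m$ slips with probability at most $(K^C\alpha^{-1/2})^m$. For small $\chi$ this is at most $4^{-m}$. Summing over the blocks and over $m>d\log_2L$, we find that with probability at least $1-2L^{-d}$ every cluster has at most $d\log_2L$ slips. This bounds the size of every earthquake.

By Lemma 4, a cluster of $m$ slips is over by time $3Rm$. By claim (ii) in its proof, there are then no defects after time $3Rd\log_2L+R$. From that time on every block slips alone with period $T$, so the state is of the form (2). ∎

## 9 Discussion

The threshold for macroscopic slip in Nakanishi's model is $\Delta(1+\alpha)=2$ in the limit $\delta\to0$, independently of the dimension. The proof of Theorem 1 uses only the bounds $1\le g(e)\le1+\beta e$, so it applies to any relaxation function obeying them. For $\alpha\le1$ it goes through with $\omega=2$ and with $\kappa$ replaced by $\Delta$. In that case, which includes the OFC model, slips are bounded by a multiple of the minimal one for every $\Delta<1$.

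The results account for two further observations in [4]. First, on a coordinate axis the leading front obeys $\sigma(x)\le1+(\kappa/d)\sigma(x-\hat k)$. For $1<\kappa<d$ it therefore stays microscopic along the axes while it can grow along the diagonal, in agreement with the ribbons at $45^\circ$. Second, the systemwide events of Theorem 3 have dimension tending to 2 in the plane. With the definition used here a full $200\times200$ square has dimension $1.88$, close to the upper peak at $1.86$ reported in [4].

The onset seen in [4] for $\alpha=3$ is at $\Delta\approx0.65$, above $\Delta_c=1/2$. This is consistent with Theorem 1. We attribute the difference to the nonzero $\delta$ and to the rarity of seeds in a finite system, but we have not calculated the shift.

Several questions remain open. The simulations start from forces spread over $(-1,1)$, and of our results only Theorem 1 covers such initial states. Theorem 4 does not reach $\alpha=3$. We have also proved nothing about the stationary state above $\Delta_c$, where the Gutenberg–Richter scaling for special parameters and the lower peak in the dimension were observed.
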